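# The lattices of subtoposes of Grothendieck toposes

Claude

*Autonomous unpublished manuscript*

## Preface

This paper determines which lattices occur as the lattice $\mathrm{ST}(\mathcal E)$ of subtoposes of a Grothendieck topos $\mathcal E$. Equivalently, it determines the lattices formed by the topologies refining that of a site, or by the quotients of a geometric theory.

It is classical that $\mathrm{ST}(\mathcal E)$ is a coframe [BK], [J3, A4.5]. Caramello [C1], [C2] developed its logical interpretation. Caramello and Lafforgue [CL] have turned its operations into an explicit calculus, with the aim of representing data by subtoposes. One then wants to know which laws this calculus obeys, and what it can represent.

For a localic topos, the lattice is that of sublocales [I], [JT]. This case includes presheaves on posets [Li], [H]. It is very special, since every sublocale is an intersection of complemented ones. We know of no earlier representation theorem for general toposes.

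We prove that, besides distributivity and the usual rules for closed subtoposes, there is exactly one law:

> *The direct image of subtoposes in the localic reflection commutes with arbitrary intersections.*

Every lattice obeying this law is realized, with the prescribed localic reflection. In particular, **every coframe is the lattice of non-degenerate subtoposes of a two-valued topos**. This is the counterpart for subtoposes of the Grätzer–Schmidt theorem on congruence lattices [GS].

Chapter I states the theorem, proves that the law is necessary, and draws some consequences. The necessity argument is a relative of Isbell's density theorem [I] and of Johnstone's fibrewise version of it [J2].

Chapter II associates with any lattice obeying the law a sheaf of words and a geometric theory. Chapter III computes provability in every quotient of this theory, which completes the proof.

Chapter IV shows that every morphism of coframes is an inverse image operation. It follows that every map of coframes preserving finite unions is the action of a chain of two correspondences. The method is then applied to Grothendieck abelian categories. We characterize their lattices of localizing subcategories, and also their atom spectra, a problem left open by Kanda [K]. Kanda realized all Kolmogorov Alexandroff spaces by means of coloured quivers, and his construction is the closest antecedent of ours that we know.

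We do not characterize the lattices of subtoposes of presheaf toposes or of coherent toposes.

## Chapter I. Introduction: which lattices are lattices of subtoposes?

### 1. The frame of topologies and its trace

"Topos" means Grothendieck topos. We write $\mathrm{Top}(\mathcal E)=\mathrm{ST}(\mathcal E)^{\rm op}$ for the frame of topologies of $\mathcal E$. The closed topologies form a subframe of complemented elements, isomorphic to the frame of subterminal objects [J3, A4.5].

The congruences of a frame $O$ form a frame $N(O)$. We recall its basic properties [J1, II.2], [JT]:

- Sending $p$ to the congruence generated by $p\sim0$ makes $O$ a subframe of complemented elements of $N(O)$.
- For $p,q\in O$, the element $p\wedge\neg q$ is the smallest congruence modulo which $p\le q$. Such elements are called *locally closed*. They are stable under finite meets, and every congruence is a join of them.
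- Every frame morphism defined on $O$ with complemented values extends uniquely to $N(O)$.

**Definition I.1.1. –** A *marked frame* is a frame $L$ with a subframe $O$ whose elements are complemented in $L$. Its *trace* is the map
$$\beta:L\to N(O),\qquad \beta u=\{(p,q)\mid p\vee u=q\vee u\}.$$

We first observe:

**Lemma I.1.2. –** Suppose that $\beta$ preserves arbitrary joins. Then $\beta$ is a frame morphism, $N(O)$ is identified with a subframe of $L$, and $\beta u$ is the join of the locally closed elements below $u$.

**Proof:** Let $\pi:N(O)\to L$ extend the inclusion of $O$. For $W=p\wedge\neg q$, both $\pi W\le u$ and $W\le\beta u$ mean that $p\le q\vee u$. Hence $\beta$ is right adjoint to $\pi$, and it preserves meets.

In $L$ as in $N(O)$, the inequality $p'\wedge\neg q'\le p\wedge\neg q$ means that $p'\le q'\vee p$ and $p'\wedge q\le q'$. Hence $\beta\pi W=W$ for locally closed $W$. Taking joins gives $\beta\pi=\mathrm{id}$. ∎

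### 2. The characterization theorem

#### 2.1. Statement

**Theorem I.2.1. –** For a marked frame $(L,O)$, the following are equivalent:

1. There are a topos $\mathcal E$ and an isomorphism $\mathrm{Top}(\mathcal E)\cong L$ carrying the closed topologies onto $O$.
2. The trace $\beta:L\to N(O)$ preserves arbitrary joins.

When they hold, $\mathcal E$ can be chosen so that every join-irreducible subtopos is the image of a point.

**Remarks:**

(i) For a topos, $\beta$ is the direct image of subtoposes in the localic reflection. So (2) is the law stated in the preface.

(ii) In logical terms, (2) is an interpolation property. If a sequent between sentences follows from a union of quotients of a theory, it follows from the sequents between sentences that these quotients prove separately.

The implication (2) ⇒ (1) and the last assertion are proved in Chapters II and III.

#### 2.2. Necessity of the law

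**Proof of (1) ⇒ (2):** We regard a topology as its class of dense monomorphisms [CL, Theorem II.3.2]. Let $s(X)\in O$ be the image of $X\to1$. For $k\in N(O)$, let $J_k$ be the class of monomorphisms $C\hookrightarrow X$ such that
$$s(C\times_XX')\sim_k s(X')\qquad\text{for every }X'\to X.$$

This class contains the isomorphisms and is stable under pullback. To check the local axiom, let $C'\hookrightarrow X$ belong to $J_k$. Let $(X_i\to C')$ be an epimorphic family such that each $C\times_XX_i\hookrightarrow X_i$ belongs to $J_k$. For every $X'\to X$ we have
$$s(X')\sim_k\bigvee_i s(X_i\times_XX')\sim_k\bigvee_i s(C\times_XX_i\times_XX')\le s(C\times_XX')\le s(X').$$
So $C\hookrightarrow X$ belongs to $J_k$, and $J_k$ is a topology.

For any topology $J$, the congruence $\beta J$ identifies two subterminal objects exactly when they have the same $J$-sheafification. Sheafification preserves pullbacks and images, so $\beta J\le k$ implies $J\subseteq J_k$. The converse follows by considering inclusions between subterminal objects. Thus $\beta$ has the right adjoint $k\mapsto J_k$, and so it preserves joins. ∎

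#### 2.3. First consequences

**Corollary I.2.2. –**

(i) The lattices of subtoposes of two-valued toposes are exactly the coframes with a least non-zero element. Hence every coframe is the lattice of non-degenerate subtoposes of a two-valued topos.

(ii) A complete chain with at least two elements is a lattice of subtoposes if and only if it has an atom.

(iii) A finite lattice is a lattice of subtoposes if and only if it is a product of distributive lattices each having exactly one atom.

(iv) For every topological space $X$, there is a topos whose non-degenerate subtoposes form the lattice of closed subsets of $X$ and all have enough points.

**Example:** The real interval $[0,1]$ is not a lattice of subtoposes, whereas $\{-1\}\cup[0,1]$ is one.

**Proof:**

(i) For $O=\{0,1\}$, condition (2) says that $1$ is not a join of smaller elements of $L$.

(ii) Such a chain is a coframe whose only complemented elements are $0$ and $1$, so (i) applies.

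(iii) If $L=\mathrm{Top}(\mathcal E)$ is finite, then $N(O)\subseteq L$ is a finite Boolean algebra. Its atoms $c_i$ give $L\cong\prod_i[0,c_i]$. Each $c_i$ is join-irreducible in $L$, because $\beta$ preserves joins. For the converse, use (i) and take a sum of toposes.

(iv) Apply (i) and the last assertion of the theorem. Every subtopos is then a union of images of points. ∎

## Chapter II. A sheaf of words

In Chapters II and III, $(L,O)$ is a marked frame satisfying (2). We identify $N=N(O)$ with a subframe of $L$. The symbols $p,q$ denote elements of $O$, and $W$ denotes a locally closed element.

### 1. The frame of truth values

Let $\rho:L\to L^\circ$ be the quotient of $L$ defined by
$$\rho x\le\rho y\iff x\wedge z\le y\vee\beta z\quad\text{for all }z\in L.$$
It exists because it corresponds to the meet of the nuclei $y\mapsto\big(z\Rightarrow(y\vee\beta z)\big)$. Put
$$H=L^\circ\times N,\qquad r=(1,0)\in H.$$

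**Lemma II.1.1. –** The morphism $(\rho,\beta):L\to H$ is injective. Regarding $L$ as a subframe of $H$, we have:

(i) Every element below $r$ is of the form $x\wedge r$ with $x\in L$.

(ii) For $x\in L$, we have $x=(x\wedge r)\vee\beta x$.

(iii) Let $x\in L$ and $h\in H$. If $z\wedge r\le h\vee\beta z$ for all $z\le x$ in $L$, then $x\wedge r\le h$.

**Proof:** If $\rho x\le\rho y$ and $\beta x\le\beta y$, then $x\le y\vee\beta x\le y$. This proves injectivity. Assertions (i) and (ii) are immediate.

For (iii), write $h\wedge r=y\wedge r$ with $y\in L$. For $z\le x$, the hypothesis gives $\rho z\le\rho(y\vee\beta z)$, and hence $z\le y\vee\beta z$. Applying this to $x\wedge z$, for arbitrary $z\in L$, gives $\rho x\le\rho y$. ∎

### 2. Words, erasures and cells

#### 2.1. Words

We fix an *alphabet*: a preordered set $\Sigma$ with finite meets, together with a surjection $V\mapsto\bar V$ onto $L$ that is monotone and preserves finite meets. We call $\bar V$ the *value* of the letter $V$. For $x\in L$, we write $V|x$ for a letter below $V$ of value $\bar V\wedge x$.

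For Theorem I.2.1 the reader may take $\Sigma=L$. Other alphabets are needed only in Chapter IV.

**Definition II.2.1. –**

(i) A *lock* is a pair $w=(U_w,W_w)$, where $U_w\in\Sigma$ and $W_w\le\bar U_w$ is locally closed.

(ii) A *word* is one of the following:

- the symbol $0$, with extent $e(0)=1$;
- a *free word* $a$, that is, a finite sequence of letters, possibly the empty sequence $\varepsilon$, with extent $e(a)=r$;
- a *locked word* $aw$, that is, a free word followed by one lock, with extent $e(aw)=W_w$.

(iii) The *sheaf of words* is the sum of subterminal objects
$$A=\coprod_a e(a)\quad\text{in }\mathrm{Sh}(H).$$

A tuple of words $\mathbf a$ is *active* if one of its entries is free, and *inert* otherwise. Let $W(\mathbf a)$ be the meet of the $W_w$ over the locks occurring in $\mathbf a$. The extent $e(\mathbf a)=\bigwedge_i e(a_i)$ is $W(\mathbf a)\wedge r$ in the active case and $W(\mathbf a)$ in the inert case.

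A relation $R\subseteq A^n$ is a family of elements $R(\mathbf a)\le e(\mathbf a)$ of $H$.

Extents are complemented. So each word $a$ defines a global section $[a]$ of $A$, equal to $a$ over $e(a)$ and to $0$ over $\neg e(a)$. We write $R[\mathbf a]\in H$ for the truth value of $R$ at the section $[\mathbf a]$. Thus $R(\mathbf a)=R[\mathbf a]\wedge e(\mathbf a)$.

#### 2.2. Erasures

An *eraser* $\ell$ is a letter, a lock, or the additional symbol $\dagger$. Its *domain* is
$$t(U)=\bar U\wedge r,\qquad t(w)=\bar U_w\wedge\neg W_w\wedge r,\qquad t(\dagger)=1.$$
It acts on words, and entry by entry on tuples, by
$$a/\ell=\begin{cases}a'&\text{if }a=a'\ell,\\ a&\text{if }a\text{ is locked and does not end with }\ell,\\ 0&\text{otherwise.}\end{cases}$$
For a relation $R$, let $\partial R(\mathbf a)$ be the largest $p\in O$ such that
$$p\wedge t(\ell)\le R[\mathbf a/\ell]\qquad\text{for every eraser }\ell.$$
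The operation $\partial$ is monotone and preserves finite intersections.

The word $0$ has length $0$. Any other word has length one plus its number of symbols, and the length of a tuple is the sum of the lengths of its entries. The tuple $\mathbf a/\ell$ is either equal to $\mathbf a$ or shorter. It is always shorter when $\mathbf a$ is active.

#### 2.3. Cells

For a letter $V$, let $D(V)$ be the set of words of the two forms below, where $n\ge0$ and $V=U_0\ge U_1\ge\dots\ge U_n$:

- $v=U_1\cdots U_n$, with weight $d_V(v)=\bar U_n\wedge r$;
- $v=U_1\cdots U_nw$ with $U_w\le U_n$, with weight $d_V(v)=W_w$.

Lemmas I.1.2 and II.1.1 (ii) give
$$\bigvee_{v\in D(V)}d_V(v)=(\bar V\wedge r)\vee\beta\bar V=\bar V.\tag{$*$}$$

We write $\mathbf av$ for the tuple obtained by appending $v$ to every free entry of $\mathbf a$.

**Definition II.2.2. –** Let $\mathbf a$ be active and let $\bar V\le W(\mathbf a)$. The *cell* $C(\mathbf a,V)$ is the relation with value $d_V(v)$ at $\mathbf av$ for $v\in D(V)$, and with value $0$ at all other tuples.

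Cells decrease when $V$ decreases.

### 3. Admissible relations

#### 3.1. Stability under geometric logic

**Definition II.3.1. –** A relation $R$ is *admissible* if:

- (A1) $R(\mathbf a)\le\partial R(\mathbf a)$ for every tuple $\mathbf a$.
- (A2) For every active tuple $\mathbf a$,
$$R(\mathbf a)=\bigvee\{\bar V\wedge r\mid \bar V\le W(\mathbf a),\ C(\mathbf a,V)\subseteq R\}.$$

**Remarks:**

(i) By (A2), a relation that holds at $\mathbf a$ still holds after small words are appended. By (A1), a failure at $\mathbf a$ persists after suitable words are appended. A failure of a sequent will therefore spread over a whole cell. Locks serve to protect a word from erasure over a given locally closed element.

(ii) Call $V$ *adapted* to $(R,\mathbf a)$ if $\bar V\le W(\mathbf a)\wedge\partial R(\mathbf a)$ and $C(\mathbf a,V)\subseteq R$. Adapted letters form a down-set. For admissible $R$ they suffice in (A2): by (A1), replacing $V$ by $V|\partial R(\mathbf a)$ does not change $\bar V\wedge r$.

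**Proposition II.3.2. –**

(i) If $R$ is admissible and $\mathbf a$ is inert, then $R(\mathbf a)=\partial R(\mathbf a)\wedge W(\mathbf a)$.

(ii) The admissible relations of arity $0$ are the elements of $O$.

(iii) Equality and the relation $y=0$ are admissible. Admissible relations are stable under arbitrary unions, finite intersections, substitution of variables and existential quantification.

**Proof:**

(i) Use (A1) and the equality $\mathbf a/\dagger=\mathbf a$.

(ii) One inclusion is (i), and the other is immediate.

(iii) Equality, the relation $y=0$, the total relations and unions are immediate. For binary intersections, use that $\partial$ preserves them and that $C(\mathbf a,V\wedge V')\subseteq C(\mathbf a,V)\cap C(\mathbf a,V')$.

Let $R'$ be obtained from $R$ by a substitution $\alpha$, which may permute, repeat or omit variables. Then
$$R'(\mathbf a)=R(\alpha\mathbf a)\wedge e(\mathbf a),\qquad\partial R'(\mathbf a)=\partial R(\alpha\mathbf a),$$
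which gives (A1). For (A2), let $\mathbf a$ be active.

- If $\alpha\mathbf a$ is active, then $C(\alpha\mathbf a,V)\subseteq R$ implies $C(\mathbf a,V|W(\mathbf a))\subseteq R'$.
- If $\alpha\mathbf a$ is inert, then by (i) there is a letter $V$ of value $R(\alpha\mathbf a)\wedge W(\mathbf a)$. We have $R'(\mathbf a)=\bar V\wedge r$. Moreover $C(\mathbf a,V)\subseteq R'$, since $\alpha(\mathbf av)=\alpha\mathbf a$.

Finally, let $R'=\exists y\,R$, so that $R'(\mathbf a)=\bigvee_bR(\mathbf a,b)$. Condition (A1) follows from $\partial R(\mathbf a,b)\le\partial R'(\mathbf a)$. For active $\mathbf a$, the inclusion $C((\mathbf a,b),V)\subseteq R$ implies $C(\mathbf a,V)\subseteq R'$, which gives (A2). ∎

#### 3.2. Two ways of enlarging an admissible relation

The first way is to attach a cell:

**Lemma II.3.3. –** Let $R$ be admissible, let $\mathbf a$ be active, and let $\bar V\le W(\mathbf a)\wedge\partial R(\mathbf a)$. Then $R'=R\cup C(\mathbf a,V)$ is admissible, and
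$$\partial R(\mathbf a)\le\partial R'(\mathbf av)\qquad\text{for all }v\in D(V).$$

**Proof:** Condition (A2) holds because $C(\mathbf aU_1\cdots U_n,U_n)\subseteq C(\mathbf a,V)$ for $U_1\cdots U_n\in D(V)$.

Condition (A1) follows from the stated inequality, since $d_V(v)\le\bar V$. So, with $p=\partial R(\mathbf a)$, it remains to prove that
$$p\wedge t(\ell)\le R'[\mathbf av/\ell]\qquad\text{for every }\ell.$$
This is clear for $v=\varepsilon$.

*Suppose that $v=v'U$ ends with a letter.*

- If $\ell=U$, then $\mathbf av/\ell=\mathbf av'$ and $t(U)\le d_V(v')$.
- If $\ell$ is a lock, then $\mathbf av/\ell=\mathbf a/\ell$, and the definition of $p$ applies.
- Otherwise $\mathbf av/\ell=\mathbf a/\dagger$, and $p\le R[\mathbf a/\dagger]$.

*Suppose that $v=v'w$ ends with a lock.* We argue separately over $W_w$ and over $\neg W_w$.

Over $W_w$, note that $W_w\le W(\mathbf a)$. If $\ell$ is a lock occurring in $\mathbf av$, then $t(\ell)\wedge W_w=0$. Otherwise $\mathbf av/\ell=\mathbf av$, and $W_w\le R'(\mathbf av)$.

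Over $\neg W_w$, there are three cases.

- If $\ell=w$ and $w$ occurs in $\mathbf a$, then $\bar U_w\le\bar V\le W_w$, so $t(w)=0$.
- If $\ell=w$ and $w$ does not occur in $\mathbf a$, then $\mathbf av/\ell=\mathbf av'$ and $t(w)\le d_V(v')$.
- If $\ell\neq w$, the entries ending with $w$ give the section $0$. So $[\mathbf av/\ell]$ agrees with $[\mathbf a/\ell]$ if $\ell$ is a lock, and with $[\mathbf a/\dagger]$ otherwise. The definition of $p$ applies again. ∎

The second way is to attach a single inert tuple. For inert $\mathbf a$ and $W\le W(\mathbf a)$, let $\langle\mathbf a,W\rangle$ be the relation with value $W$ at $\mathbf a$ and $0$ elsewhere.

**Lemma II.3.4. –** Let $R$ be admissible, let $\mathbf a$ be inert, and let $W=p\wedge\neg q\le W(\mathbf a)$. If $p\wedge q\le\partial R(\mathbf a)$, then $R'=R\cup\langle\mathbf a,W\rangle$ is admissible.

**Proof:** No value at an active tuple changes, so it suffices to show that $p\wedge t(\ell)\le R'[\mathbf a/\ell]$. Over $p\wedge q$ this is the hypothesis. Over $W$, either $t(\ell)\wedge W=0$ or $\mathbf a/\ell=\mathbf a$. ∎

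## Chapter III. Provability in the quotients of the theory of words

### 1. The provability theorem

Take the one-sorted signature with one relation symbol for each admissible relation. Let $\mathbb T$ be the theory of all geometric sequents valid in $A$.

By Proposition II.3.2, formulas up to $\mathbb T$-provable equivalence are the admissible relations, and provability in $\mathbb T$ is inclusion. We identify the two. In particular, the sentences form the frame $O$.

For a letter $V$, Lemma II.3.3 shows that the unary relation
$$P_V=(y=0)\cup C(\varepsilon,V)$$
is admissible. Let $\tau_V$ be the sequent $P_V(y)\vdash y=0$.

**Definition III.1.1. –** For a quotient $\mathbb T'$ of $\mathbb T$, let $\mathcal V$ be the down-set of letters $V$ such that $\mathbb T'$ proves $\tau_V$. Put
$$u(\mathbb T')=\bigvee_{V\in\mathcal V}\bar V\in L.$$

This single element decides all provability questions in $\mathbb T'$:

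**Theorem III.1.2. –** Let $\mathbb T'$ be a quotient of $\mathbb T$ and let $u=u(\mathbb T')$. A sequent $\varphi\vdash\psi$ is provable in $\mathbb T'$ if and only if
$$\varphi(\mathbf a)\le\psi(\mathbf a)\vee u\qquad\text{for every tuple }\mathbf a.\tag{$**$}$$

### 2. Proof of the provability theorem

In this section, "provable" means provable in $\mathbb T'$.

#### 2.1. Inert tuples and sentences

Let $\varphi,\psi$ be admissible, and let $\mathbf a$ be inert, with $W(\mathbf a)=p_0\wedge\neg q_0$. The *pair attached to* $(\varphi,\psi,\mathbf a)$ is
$$p=p_0\wedge\partial\varphi(\mathbf a),\qquad q=q_0\vee\partial\psi(\mathbf a).$$
By Proposition II.3.2 (i), it satisfies $p\wedge\neg q=\varphi(\mathbf a)\wedge\neg\psi(\mathbf a)$.

**Lemma III.2.1. –**

(i) If $\varphi\vdash\psi$ is provable and $(p,q)$ is attached to $(\varphi,\psi,\mathbf a)$, then $p\vdash q$ is provable.

(ii) For any $p,q\in O$, the sequent $p\vdash q$ is provable if and only if $p\wedge\neg q\le u$.

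(iii) Every provable sequent satisfies $(**)$ at inert tuples.

**Proof:**

(i) By Lemma II.3.4, the relation $\theta=(q\wedge\varphi)\cup\langle\mathbf a,p\wedge\neg q\rangle$ is admissible. The sequents
$$p\vdash q\vee\exists\mathbf x\,\theta,\qquad\theta\vdash\varphi,\qquad\theta\wedge\psi\vdash q$$
are valid in $A$. Together with $\varphi\vdash\psi$, they give $p\vdash q$.

(ii) Provable equivalence of sentences is a congruence $k\in N$, and $p\vdash q$ is provable if and only if $p\wedge\neg q\le k$. We show that $k=\beta u$.

Let $p\wedge\neg q\le k$, and let $V$ be a letter of value $p\wedge\neg q$. The sequents $P_V\vdash(y=0)\vee p$ and $P_V\wedge q\vdash y=0$ are valid in $A$. Hence $V\in\mathcal V$. This proves $k\le\beta u$.

Conversely, let $V\in\mathcal V$ and let $W\le\bar V$ be locally closed. Apply (i) to $\tau_V$ at the word consisting of the lock $(V,W)$. This gives $W\le k$, and so $\beta\bar V\le k$. Since $\beta$ preserves joins, $\beta u\le k$.

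(iii) This follows from (i) and (ii). ∎

#### 2.2. Sufficiency of the condition

**Proposition III.2.2. –** Every sequent satisfying $(**)$ is provable.

**Proof:** Replace $\psi$ by the union of all admissible relations that provably entail it. We may then assume that every relation which provably entails $\psi$ is contained in $\psi$. We must show that $\varphi\subseteq\psi$.

Suppose not, and choose $\mathbf a$ of minimal length with $\varphi(\mathbf a)\not\le\psi(\mathbf a)$. For every shorter tuple $\mathbf b$ we have $\varphi[\mathbf b]\le\psi[\mathbf b]$. Indeed, $[\mathbf b]$ is locally a tuple within its extent, obtained from $\mathbf b$ by replacing some entries by $0$.

*Suppose that $\mathbf a$ is inert.* Let $(p,q)$ be the attached pair. Over $q_0$, locally some lock of $\mathbf a$ is outside its extent. So, over $q_0$, every section $[\mathbf a/\ell]$ is locally given by a shorter tuple. Hence $p\wedge q_0\le\partial\psi(\mathbf a)$, and so $p\wedge q\le\partial\psi(\mathbf a)$.

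By Lemma II.3.4, the relation $\theta=\psi\cup\langle\mathbf a,p\wedge\neg q\rangle$ is admissible. The sequents $\theta\vdash\psi\vee p$ and $\theta\wedge q\vdash\psi$ are valid in $A$. Also $p\vdash q$ is provable, by $(**)$ and Lemma III.2.1 (ii). Thus $\theta\vdash\psi$ is provable, and $\theta\subseteq\psi$. This gives $\varphi(\mathbf a)\le\psi(\mathbf a)$, a contradiction.

*Suppose that $\mathbf a$ is active.* Every $\mathbf a/\ell$ is shorter, so $\partial\varphi(\mathbf a)\le\partial\psi(\mathbf a)$.

By $(**)$, we have $\varphi(\mathbf a)\wedge u\not\le\psi(\mathbf a)$. By (A2) and distributivity, there is a letter $V\in\mathcal V$, adapted to $(\varphi,\mathbf a)$, such that $\bar V\wedge r\not\le\psi(\mathbf a)$. Consider
$$S(\mathbf x,y)=\big(\psi(\mathbf x)\wedge y=0\big)\cup C\big((\mathbf a,\varepsilon),V\big).$$
Every eraser sends $\varepsilon$ to $0$, and $\bar V\le\partial\psi(\mathbf a)$. So $S$ is admissible by Lemma II.3.3.

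The sequents $S\vdash P_V(y)$ and $S\wedge(y=0)\vdash\psi$ are valid in $A$. With $\tau_V$, they give $\exists y\,S\vdash\psi$. Hence $\exists y\,S\subseteq\psi$, and $\bar V\wedge r\le\psi(\mathbf a)$. This is again a contradiction. ∎

#### 2.3. Necessity of the condition

**Proposition III.2.3. –** Every provable sequent $\varphi\vdash\psi$ satisfies $(**)$.

**Proof:** By Lemma III.2.1 (iii), we may assume that $\mathbf a$ is active. We shall show that every letter $V$ adapted to $(\varphi,\mathbf a)$ satisfies
$$\bar V\wedge r\le\psi(\mathbf a)\vee u\vee\beta\bar V.$$
This suffices. Adapted letters form a down-set, so Lemma II.1.1 (iii) removes the term $\beta\bar V$, and then (A2) gives $(**)$.

Fix an adapted letter $V$. Let $p$ be the largest element of $O$ such that
$$p\wedge\bar V\wedge r\le\psi(\mathbf a)\vee\beta\bar V,$$
and put $V'=V|\neg p$. It is enough to prove that $V'\in\mathcal V$.

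*Step 1: $\beta\overline{V'}\le u$.*

Let $W\le\overline{V'}$ be locally closed, and consider the lock $w=(V,W)$. The tuple $\mathbf aw$ is inert, and $W\le\varphi(\mathbf aw)$ because $C(\mathbf a,V)\subseteq\varphi$.

We claim that $\partial\psi(\mathbf aw)\le p$. If $w$ occurs in $\mathbf a$, then $\bar V\le W\le\beta\bar V$, so $p=1$. Otherwise $\mathbf aw/w=\mathbf a$, and therefore
$$\partial\psi(\mathbf aw)\wedge\bar V\wedge r\le\psi(\mathbf a)\vee W\le\psi(\mathbf a)\vee\beta\bar V.$$
This proves the claim.

By (A1), $\psi(\mathbf aw)\le p$, which is disjoint from $W$. Lemma III.2.1 (iii) now gives $W\le u$.

*Step 2: $\psi(\mathbf aVv)\wedge d_{V'}(v)=0$ for every free word $v\in D(V')$.*

Erasing $V$ shows that $\psi(\mathbf aV)\le\partial\psi(\mathbf aV)\le p$. For any active $\mathbf b$ and any letter $U$, condition (A1) gives $\psi(\mathbf bU)\wedge\bar U\le\psi(\mathbf b)$. The letters of $v$ decrease, so erasing them one at a time gives
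$$\psi(\mathbf aVv)\wedge d_{V'}(v)\le\psi(\mathbf aV)\wedge\overline{V'}\le p\wedge\neg p=0.$$

*Step 3: derivation of $\tau_{V'}$.*

Lemma II.3.3, applied to $\varphi\supseteq C(\mathbf a,V)$, gives $\overline{V'}\le\partial\varphi(\mathbf a)\le\partial\varphi(\mathbf aV)$. By the same lemma, the relation
$$S(\mathbf x,y)=\big(\varphi(\mathbf x)\wedge y=0\big)\cup C\big((\mathbf aV,\varepsilon),V'\big)$$
is admissible.

The sequent $P_{V'}\vdash(y=0)\vee\exists\mathbf x\,S$ is valid in $A$. So is $S\vdash\varphi$, because $C(\mathbf aV,V')\subseteq C(\mathbf a,V)$. Putting $\chi(y)=\exists\mathbf x\,(S\wedge\psi)$, we find that
$$P_{V'}\vdash(y=0)\vee\chi$$
is provable.

By Step 2, $\chi$ vanishes at every free word. At a locked word its value is at most $\beta\overline{V'}$, hence at most $u$ by Step 1. So $\chi\vdash y=0$ is provable by Proposition III.2.2. Therefore $\tau_{V'}$ is provable. ∎

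This completes the proof of Theorem III.1.2.

### 3. End of the proof of the characterization theorem

By Theorem III.1.2, the map $\mathbb T'\mapsto u(\mathbb T')$ is an order embedding of the quotients of $\mathbb T$, taken up to equivalence, into $L$.

It is surjective. Given $u\in L$, consider the theory of the restriction of $A$ to the closed sublocale complementary to $u$. By $(*)$, this theory proves $\tau_V$ exactly when $\bar V\le u$. So its invariant is $u$.

Let $\mathcal E$ be the classifying topos of $\mathbb T$. By Caramello's duality theorem, the quotients of $\mathbb T$ correspond to the subtoposes of $\mathcal E$, with the order reversed [C1], [CL, Theorem I.2.10]. Hence
$$\mathrm{Top}(\mathcal E)\cong L.$$
Under this isomorphism, the quotient axiomatized by one sequent corresponds to the least $u$ satisfying $(**)$. The closed subtoposes are axiomatized by the sequents $p\vdash\bot$ with $p\in O$. So they correspond to the elements of $O$.

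Finally, a join-irreducible subtopos corresponds to a prime element $u\neq1$ of $L$. Since $(\rho,\beta)$ is injective, the nuclei of the two quotients $\rho$ and $\beta$ have the identity as their meet. One of them therefore fixes $u$.

It follows that the point of $L$ defined by $u$ extends to a point of $H$. The stalk of $A$ at this point is a set-valued model of $\mathbb T$. By $(*)$, it satisfies $\tau_V$ exactly when $\bar V\le u$, so its theory has invariant $u$. The image of a point is the subtopos defined by its theory [CL, Proposition I.3.9]. This proves the last assertion of Theorem I.2.1. ∎

## Chapter IV. Realization of the operations, and abelian analogues

### 1. Inverse images and correspondences

For a frame $M$, let $M^+$ be $M$ with a new top element $\infty$, marked by the subframe $\{0,\infty\}$.

**Theorem IV.1.1. –** Let $h:M\to M'$ be a morphism of frames. There are a morphism of two-valued toposes $f:\mathcal E'\to\mathcal E$ and isomorphisms
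$$\mathrm{Top}(\mathcal E)\cong M^+,\qquad\mathrm{Top}(\mathcal E')\cong M'^+$$
under which the inverse image of subtoposes is $h$, extended by $h(\infty)=\infty$.

**Proof:** For $L=M^+$, one finds $H=M\times\{0,1\}$ and $r=1_M$. So $h$ extends to a morphism $H\to H'$ preserving $r$. Put
$$\Sigma=\{(x,x')\in M\times M'\mid x'\le hx\}\cup\{(\infty,\infty)\}.$$
We use this set as an alphabet in two ways:

- for $M^+$, the preorder and the value are given by the first coordinate;
- for $M'^+$, the order is the product order and the value is the second coordinate.

The two constructions have the same locks and the same words, and $A'$ is the pullback of $A$.

If $R$ is admissible, so is its pullback $hR$. Condition (A1) follows from $t'(\ell)\le h\,t(\ell)$. For (A2), note that $C(\mathbf a,(x,x'))\subseteq R$ implies $C'(\mathbf a,(x,hx))\subseteq hR$.

Pullback preserves geometric formulas and valid sequents. Hence $R\mapsto hR$ interprets $\mathbb T$ in $\mathbb T'$, where $\mathbb T'$ now denotes the theory of $A'$. This defines $f$.

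By $(*)$, the subtopos of $\mathcal E$ corresponding to $\bar V$ is axiomatized by $\tau_V$. Its inverse image is axiomatized by $hP_V\vdash y=0$ [CL, Corollary I.3.13]. It therefore corresponds to $\bigvee_vh\,d_V(v)=h\bar V$. ∎

Chains of correspondences act on subtoposes by maps that preserve finite unions [CL, §I.3.5]. There is no further constraint:

**Corollary IV.1.2. –** Let $\phi:K'\to K$ be a map of coframes preserving finite joins. There are two-valued toposes and morphisms
$$\mathcal E'\xrightarrow{\ f\ }\mathcal M\hookleftarrow\mathcal E$$
such that $K'$ and $K$ are the lattices of non-degenerate subtoposes of $\mathcal E'$ and $\mathcal E$, and $\phi(S)=\mathcal E\wedge f_*S$.

**Proof:** Pass to the opposite frames $M'$ and $M$, so that $\phi$ preserves finite meets. Form the Artin gluing
$$G=\{(x',x)\in M'\times M\mid x\le\phi x'\}.$$
Realize the projection $G\to M'$ by a morphism $f:\mathcal E'\to\mathcal M$. Its right adjoint $f_*$ is $x'\mapsto(x',\phi x')$.

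Let $\mathcal E$ be the subtopos of $\mathcal M$ given by $(1,0)$. The elements of $G$ above $(1,0)$ form a copy of $M$, and $(x',\phi x')\vee(1,0)=(1,\phi x')$. ∎

### 2. Grothendieck abelian categories

Fix a field $k$. We use two standard facts.

- Let $(\Phi_i)$ be a set of left exact accessible endofunctors of a Grothendieck category. The objects $F$ equipped with morphisms $F\to\Phi_iF$, subject to no axiom, form a Grothendieck category. Indeed, the forgetful functor is conservative and creates colimits and finite limits, and the category is accessible as an inserter [AR, §2.H].
- The localizing subcategory generated by a set of objects is a Grothendieck category. Each of its non-zero objects contains a non-zero subquotient of one of the generating objects [S, Chapter VI].

#### 2.1. Localizing subcategories

The localizing subcategories of a Grothendieck category form a frame [BK]. Conversely:

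**Theorem IV.2.1. –** Every frame $L$ is the lattice of localizing subcategories of a Grothendieck category.

**Proof:** *The category.* Letters are now pairs $\sigma=(U_\sigma,n)$ with $0\ne U_\sigma\in L$ and $n\in\mathbb N$. Let $D(V)$ be the set of words $v=\sigma_1\cdots\sigma_m$ with $V\ge U_{\sigma_1}\ge\dots\ge U_{\sigma_m}$. Put $d(v)=U_{\sigma_m}$ and $d(\varepsilon)=V$. Let $D_n(V)$ consist of the non-empty words whose first letter has index at least $n$.

For a sheaf $F$ of $k$-vector spaces on $L$, let $\Phi F$ be the sheafification of
$$V\longmapsto\varinjlim_n\prod_{v\in D_n(V)}F(d(v)).$$
Consider the sheaves $F$ equipped with a morphism $c:F\to\Phi F$ and, for each $\sigma$, a morphism $p_\sigma$ from $F$ to the constant sheaf with value $F(U_\sigma)$.

Let $M_V$ be the sheaf freely generated by one section $v$ over $d(v)$ for each $v\in D(V)$. Put $c(v)=(vv')_{v'}$ and $p_\sigma(v\sigma)=v$, and let $p_\sigma$ vanish on the other words. For $V'\le V$, the object $M_{V'}$ is a subobject of $M_V$. Let $\mathcal G$ be the localizing subcategory generated by the $M_V$.

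*Subquotients.* Let $F=F_1/F_2$ be a non-zero subquotient of some $M_{V_0}$. Choose a finite linear combination $m$ of words which, over some $V$, lies in $F_1$ but not in $F_2$. Take its longest word as short as possible. Then every $p_\sigma(m)$ lies in $F_2(U_\sigma)$, so $v\mapsto mv$ defines a morphism
$$g:M_V\to M_{V_0}/F_2.$$

The subobject $F_1$ is stable under $c$. After shrinking $V$, with $m$ still non-zero in $F$, there is therefore an $n$ such that $g$ maps into $F$ the subobject $M_{V,n}$ spanned by $\varepsilon$ and $D_n(V)$.

Let $\kappa:M_V\to M_V$ delete the initial letter $(V,n)$ and kill the words that do not begin with it. It is a morphism, and it is surjective on $M_{V,n}$.

We claim that $\ker g\subseteq\ker\kappa$. Otherwise some local section of $\ker g$ involves a word whose first letter has open part $V$. Choose a longest such word and erase its letters one by one. Since words are decreasing, all the other words in the section are killed. Hence $\varepsilon\in(\ker g)(V)$, which is false.

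Thus $F'=g(M_{V,n})$ is a non-zero subobject of $F$, it is a subquotient of $M_V$, and it has $M_V$ as a quotient. Moreover, $V$ may be replaced by any smaller element over which $m$ is non-zero in $F$.

*Classification.* Let $\mathcal G_u$ be the localizing subcategory of objects of $\mathcal G$ vanishing on the closed complement of $u$. It contains $M_V$ exactly when $V\le u$. So $u\mapsto\mathcal G_u$ is an order embedding.

Let $\mathcal S\subseteq\mathcal G$ be localizing, and put $u=\bigvee\{V\mid M_V\in\mathcal S\}$. Take $F$ as above.

- If $F\in\mathcal S$, then $M_V\in\mathcal S$, and so $F'\in\mathcal G_u$.
- If $F\in\mathcal G_u$, we can shrink $V$ so that $M_V\in\mathcal S$, and then $F'\in\mathcal S$.

So every non-zero object of either subcategory has a non-zero subobject in the other. Applying this to the quotient of an object by its largest subobject in the other subcategory gives $\mathcal S=\mathcal G_u$. ∎

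#### 2.2. Atom spectra

We recall the definitions from [K]. A non-zero object $B$ is *monoform* if it has no non-zero subobject in common with any $B/B'$, for $B'\neq0$. An *atom* is a class of monoform objects under the relation of having a common non-zero subobject. The *atom support* $\mathrm{ASupp}\,F$ is the set of atoms of the monoform subquotients of $F$.

A set of atoms is *open* if each of its elements has a monoform representative whose atom support it contains. Atom supports are open. The resulting space is the *atom spectrum*.

**Theorem IV.2.2. –** A topological space is the atom spectrum of a Grothendieck category if and only if each of its points is locally closed.

**Proof:** Let $B$ be monoform, with atom $\alpha$. Then $\mathrm{ASupp}\,B$ is open, and so is
$$\mathrm{ASupp}\,B\smallsetminus\{\alpha\}=\bigcup_{B'\ne0}\mathrm{ASupp}(B/B').$$
Hence $\alpha$ is locally closed.

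*The category.* Conversely, let every point $x$ of $X$ have an open neighbourhood $V_x$ such that $V_x\smallsetminus\{x\}$ is open. Consider the families of vector spaces $(F_y)_{y\in X}$ equipped with linear maps
$$p_{y,n,z}:F_y\to F_z\quad(n\in\mathbb N),\qquad c_y:F_y\to\varinjlim_{V\ni y,\ n_0}\ \prod_{z\in V\smallsetminus\{y\},\ n\ge n_0}F_z.$$

A *path* is a word $x_0(x_1,n_1)\cdots(x_m,n_m)$ such that $x_j\in V_{x_i}\smallsetminus\{x_i\}$ whenever $i<j$. Let $(M_x)_y$ have as basis the paths from $x$ to $y$. Put $c_y(s)=\big(s(z,n)\big)_{z,n}$, which makes sense for $z$ near $y$. Let $p_{y,n,z}$ send $s(y,n)$ to $s$ when $s$ ends at $z$, and kill all other paths. Let $\mathcal G$ be the localizing subcategory generated by the $M_x$.

*The atoms.* Erasing a longest path shows that every non-zero subobject of $M_x$ contains the trivial path $x$. This path spans $(M_x)_x$, so $M_x$ is monoform. Its multiples are the only vectors killed by all the maps $p$, so distinct points give distinct atoms.

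For an open set $V\ni y$, the paths contained in $V$ span a subobject $M_{y,V}$ of $M_y$. Let $F_1/F_2$ be a non-zero subquotient of $M_x$. Choose $y$ and $m\in(F_1)_y\smallsetminus(F_2)_y$ with longest path as short as possible.

For $V$ small enough, concatenation with $m$ is a morphism $M_{y,V}\to M_x/F_2$. It does not kill the trivial path, so it is injective, and its image meets $F_1/F_2$. Hence every atom of $\mathcal G$ is that of some $M_y$.

*The topology.* We have $\mathrm{ASupp}\,M_{x,V}\subseteq V$, since $M_{x,V}$ vanishes outside $V$. So every open set of $X$ is open in the atom spectrum.

Conversely, a non-zero subobject $F$ of $M_x$ contains the paths $x(y,n)$ for all $y\ne x$ near $x$ and all large $n$. The morphism $M_x\to M_y$ sending $x(y,n)v$ to $yv$, and killing the other paths, is non-zero on $F$. So $\mathrm{ASupp}\,F$ is a neighbourhood of $x$ in $X$. The two topologies therefore coincide. ∎
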